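\documentclass[3p,square,numbers]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ev}{\mathcal{E}}
\newcommand{\dd}{{\rm d}}
\newcommand{\one}{{\bf 1}}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}
\begin{frontmatter}

\title{A Hille--Yosida theorem for multidimensional BSDEs:\\ weighted $L^2$-contractions and stochastic monotonicity generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The weighted $L^2$ theory of multidimensional backward stochastic differential equations (BSDEs) consists of sufficient conditions on the generator. We prove an exact characterization. In a Brownian filtration with a random horizon, a time-consistent, local and continuous family of maps between weighted $L^2$-spaces of random vectors is contractive if and only if, in an adapted orthonormal frame and for a suitable clock, it is the solution operator of a BSDE whose generator is pathwise integrable and satisfies one monotonicity inequality in $(y,z)$. If constants are preserved, neither frame nor clock is needed. No order structure, domination or semimartingale property is assumed, so this answers a vector-valued form of Peng's representation problem. The existence part covers the critical weight, and generators that are discontinuous in $y$ or superlinear in $z$. For translation invariant families any Lipschitz constant may replace the constant one: such a family solves a BSDE with a stochastic Lipschitz generator, whose coefficient is in BMO when there is no weight.
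\end{abstract}

\begin{keyword}
Backward stochastic differential equation \sep Weighted solution \sep Stochastic monotonicity condition \sep Nonlinear expectation \sep Representation theorem \sep Contraction semigroup
\MSC[2020] 60H10 \sep 47H20 \sep 47H05
\end{keyword}
\end{frontmatter}

\section{Introduction}

Backward stochastic differential equations (BSDEs) go back to Bismut \cite{Bi} in the linear case and to Pardoux and Peng \cite{PP} in the nonlinear case. We consider the system
\begin{equation}\label{bsde}
Y_t=\xi+\int_t^\tau g(s,Y_s,Z_s)\,\dd s-\int_t^\tau Z_s\,\dd B_s,\qquad t\in[0,\tau],
\end{equation}
where $B$ is a $d$-dimensional Brownian motion with augmented filtration $(\F_t)$, the stopping time $\tau$ takes values in $[0,+\infty]$, and $(Y,Z)$ takes values in $\R^k\times\R^{k\times d}$. Its applications to control, finance and PDEs rest on the fact that $\xi\mapsto Y$ is well defined and Lipschitz in an $L^2$ norm.

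The assumptions behind this fact have been weakened many times. Lipschitz continuity in $y$ gave way to monotonicity, with more and more general growth, in \cite{DP,Pa,BCa,BDHPS}. Random coefficients were admitted in \cite{EH,BK,BCo}. Li, Zhang and Fan \cite{LZF} combined the two directions. They assume
\begin{equation}\label{lzf}
\langle y-y',g(t,y,z)-g(t,y',z)\rangle\le\mu_t|y-y'|^2,\qquad |g(t,y,z)-g(t,y,z')|\le\nu_t|z-z'|,
\end{equation}
with $\int_0^\tau(\mu_t+\nu_t^2)\dd t<\infty$ a.s., together with continuity and a weak growth condition in $y$. They solve \eqref{bsde} in the $L^2$-space with weight $\exp\int_0^ta_s\dd s$, where $a=\beta\mu+\frac\rho2\nu^2$, $\beta\ge1$ and $\rho>1$. A weighted $L^p$ theory is developed in \cite{ZLHF}.

These conditions are sufficient, and one would like to know where the process of generalization ends. For autonomous deterministic equations the answer is the nonlinear Hille--Yosida theorem of K\=omura and Crandall--Pazy \cite{Ko,CP,Br}: contraction semigroups in a Hilbert space correspond exactly to maximal monotone operators. Its converse half starts from the semigroup alone and produces the equation.

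For BSDEs the converse half is a problem posed in \cite{CHMP,Pe}: is every sufficiently regular, dynamically consistent evaluation given by a BSDE? Those papers prove that it is when the evaluation is real-valued, order preserving and dominated by a Lipschitz BSDE. Extensions are found in \cite{HMPY,Co,ZL}, and the convex case is treated by duality in \cite{DPR}. These arguments use the order of the real line, and the comparison theorem fails for systems. The closest result for systems that we know is due to Zheng \cite{Zh}, who obtains a Lipschitz generator under an absolute continuity hypothesis on the nonlinear expectation.

We prove both halves of a Hille--Yosida theorem for systems. The condition that emerges is
\begin{equation}\label{mono}
2\langle y-y',g(t,y,z)-g(t,y',z')\rangle\le 2a_t|y-y'|^2+|z-z'|^2,
\end{equation}
a backward counterpart of the monotonicity condition of Krylov and Rozovskii \cite{KR}. There are three results.

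\begin{itemize}
\item A pathwise integrable generator that satisfies \eqref{mono} and vanishes at the origin generates a family of contractions of the weighted $L^2$-spaces (Theorem \ref{gen}). This includes the endpoint $\rho=1$ in \eqref{lzf} and generators that are not Lipschitz in $z$. A version with a free term contains the main theorem of \cite{LZF}.
\item Every time-consistent, local and continuous family of contractions arises in this way, up to an adapted rotation of $\R^k$ and a change of clock (Theorem \ref{rep}). Both corrections are needed in general, and both disappear when constants are preserved. The semimartingale property, the generator and its growth are all conclusions.
\item If the family is translation invariant, the constant one can be replaced by any Lipschitz constant. The generator is then necessarily Lipschitz in $z$ with $\int_0^\tau\nu_t^2\dd t<\infty$ (Theorem \ref{lip} and Corollary \ref{wlip}). So for generators independent of $y$, the condition on $\nu$ in \cite{LZF} is necessary for the stability estimate proved there.
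\end{itemize}

The proof of Theorem \ref{rep} uses distances in place of order. Squared distances between trajectories are submartingales, and a point of $\R^k$ is determined by its distances to $k+1$ points in general position. Hence every trajectory is a semimartingale in a frame attached to $k+1$ reference trajectories. Theorem \ref{lip} rests on a discrete inequality, Lemma \ref{key}: too much drift would allow one to collect an almost deterministic gain by switching between trajectories.

Several tools are borrowed. Minty's weak convergence argument \cite{Mi} was applied to BSDEs in \cite{DP,Pa}, and the Yosida approximation in \cite{PR}. Testing a generator with affine terminal values comes from \cite{BCHMP}, and singular clocks appear in \cite{PZ}. Deducing the semimartingale property from discrete Doob decompositions follows the approach to the Bichteler--Dellacherie theorem in \cite{BSV}. For a change of measure, Theorem \ref{lip} reduces to the classical fact that a reverse H\"older inequality implies BMO \cite{Ka}.

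Section 2 contains definitions, a motivational example and three lemmas. Section 3 states the results, proves uniqueness and the corollaries, and gives examples. Sections 4, 5 and 6 complete the proofs of the three theorems.

\section{Preliminaries}

\subsection{Some notations and definitions}

Let $\Sigma$ be the set of stopping times bounded by $\tau$, and write $\E_\sigma=\E[\,\cdot\,|\F_\sigma]$. Fix a predictable process $a\ge0$ with $\int_0^\tau a_t\dd t<\infty$ a.s., and put $w_t=\exp\int_0^{t\wedge\tau}a_s\dd s$. For $\theta\in\Sigma$, let $L^2_\theta(a)$ be the space of $\F_\theta$-measurable $\R^k$-valued $\xi$ with finite norm $\|w_\theta\xi\|_2$. We write $L^2_\theta$ when $a=0$.

A continuous process on $[0,\theta]$ is continuous at $\theta$ also when $\theta=+\infty$, and is kept constant afterwards. Integrands are taken predictable. A continuous semimartingale is written $\dd Y=Z\,\dd B-\dd K$, with the same indices on $Y$, $Z$ and $K$, and $|\dd K|$ is the variation measure of $K$. It is an It\^o process if $\dd K\ll\dd t$. A nondecreasing sequence in $\Sigma$ is \emph{stationary} if a.s.\ it is eventually equal to $\tau$. Recall that in the Brownian filtration every stopping time $\theta$ is predictable and $\F_{\theta-}=\F_\theta$.

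\begin{dfn}\label{evol}
A \emph{contraction evolution} in $L^2(a)$ is a family of maps $\Ev_{\sigma,\theta}:L^2_\theta(a)\to L^2_\sigma(a)$, $\sigma\le\theta$ in $\Sigma$, with the following properties.
\begin{itemize}
\item[(E1)] $\Ev_{\theta,\theta}$ is the identity, and $\Ev_{\sigma,\sigma'}\circ\Ev_{\sigma',\theta}=\Ev_{\sigma,\theta}$ for $\sigma\le\sigma'\le\theta$.
\item[(E2)] $\Ev_{\sigma,\theta}[\one_A\xi]=\one_A\Ev_{\sigma,\theta}[\xi]$ for $A\in\F_\sigma$.
\item[(E3)] $\|w_\sigma(\Ev_{\sigma,\theta}[\xi]-\Ev_{\sigma,\theta}[\xi'])\|_2\le\|w_\theta(\xi-\xi')\|_2$.
\item[(E4)] For each $\theta$ and $\xi$ there is a continuous adapted $Y$ with $Y_\sigma=\Ev_{\sigma,\theta}[\xi]$ for all $\sigma\le\theta$. If $\theta_n\downarrow\sigma$, $\xi_n\in L^2_{\theta_n}(a)$, $\xi\in L^2_\sigma(a)$ and $w_{\theta_n}\xi_n\to w_\sigma\xi$ in $L^2$, then $\Ev_{\sigma,\theta_n}[\xi_n]\to\xi$ in $L^2_\sigma(a)$.
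\end{itemize}
The process $Y$ in (E4) is the \emph{trajectory} with horizon $\theta$ and terminal value $\xi$.
\end{dfn}

Properties (E1) and (E2) are the consistency axiom and the zero-one law of \cite{Pe}. Property (E4) plays the role of strong continuity of a semigroup.

A \emph{clock} is a continuous nondecreasing adapted process $(C_t)_{t\ge0}$ with $C_0=0$ and $\dd t=q_t\,\dd C_t$ for a predictable $q\ge0$. The usual case is $C_t=t$, $q=1$. Once a clock is fixed, ``a.e.'' refers to $\dd\PP\times\dd C$ on $[0,\tau]$.

\begin{dfn}\label{mg}
A \emph{monotone generator} for the clock $C$ is an $\R^k$-valued function $g(\omega,t,y,z)$, measurable for the product of the predictable and Borel $\sigma$-fields, such that:
\begin{itemize}
\item[(G1)] with $\kappa=1$, a.e., for all $y,y',z,z'$,
\[
2\langle y-y',g(t,y,z)-g(t,y',z')\rangle\le q_t\big(2a_t|y-y'|^2+\kappa|z-z'|^2\big);
\]
\item[(G2)] $\int_0^\tau|g(t,y,0)|\,\dd C_t<\infty$ a.s., for each $y\in\R^k$.
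\end{itemize}
We fill in the jumps of $g$ in $y$ by setting
\[
[g](t,y,z)=\{v\in\R^k:\ \langle y-y',v-g(t,y',z)\rangle\le q_ta_t|y-y'|^2\ \text{ for all }y'\}.
\]
A \emph{solution} on $[0,\theta]$ with terminal value $\xi$ is a continuous semimartingale $Y$ with
\begin{equation}\label{gb}
\dd Y=Z\,\dd B-V\dd C,\qquad V_t\in[g](t,Y_t,Z_t)\ \text{ a.e.\ on }[0,\theta],\qquad Y_\theta=\xi,
\end{equation}
where $\int_0^\theta|Z|^2\dd t+\int_0^\theta|V|\dd C<\infty$ a.s. It is a \emph{weighted solution} if $w^2|Y|^2$ is of class (D).
\end{dfn}

If $g(t,\cdot,z)$ is continuous at $y$, then $[g](t,y,z)=\{g(t,y,z)\}$: take $y'=y-su$ and let $s\downarrow0$. So for a continuous generator and $C_t=t$, \eqref{gb} is the equation \eqref{bsde}.

\begin{dfn}
An \emph{$\R^k$-valued $\F$-expectation} is a family of maps $\Ev_t:L^2_\tau\to L^2_{t\wedge\tau}$, $t\in[0,+\infty]$, such that
\[
\Ev_s\circ\Ev_t=\Ev_s,\qquad\Ev_t[\eta]=\eta,\qquad\Ev_t[\one_A\xi]=\one_A\Ev_t[\xi]
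\]
for $s\le t$, $\eta\in L^2_{t\wedge\tau}$ and $A\in\F_{t\wedge\tau}$. It is \emph{translation invariant} if $\Ev_t[\xi+\eta]=\Ev_t[\xi]+\eta$ for these $\eta$. It is \emph{$\Lambda$-Lipschitz} if $\|\Ev_t[\xi]-\Ev_t[\xi']\|_2\le\Lambda\|\xi-\xi'\|_2$ for all $t,\xi,\xi'$. Necessarily $\Lambda\ge1$.
\end{dfn}

\subsection{A motivational example}

Let $\tau=1$ and $a=0$. The conditional expectation is a contraction evolution, with generator $0$. Two modifications of it show what a general theorem must allow.

First let $k=2$, and let $O_t$ be the rotation by a continuous, nowhere differentiable, deterministic angle. Then $\Ev_{\sigma,\theta}[\xi]=O_\sigma\E_\sigma[O_\theta^*\xi]$ satisfies (E1)--(E4). For $x\ne0$ its trajectory $O_tx$ is not a semimartingale.

Next let $L$ be the local time at $0$ of the first coordinate of $B$. Then $\Ev_{\sigma,\theta}[\xi]=\E_\sigma[e^{L_\sigma-L_\theta}\xi]$ satisfies (E1)--(E4). Its trajectories obey $\dd Y=Z\,\dd B+Y\dd L$, so their drift is singular with respect to $\dd t$.

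Theorem \ref{rep} shows that these are the only two obstructions to an equation with a $\dd t$-drift.

\subsection{Three lemmas and a reduction}

For a number $q\ge0$, call two triples $(y,z,v)$ and $(y',z',v')$ in $\R^k\times\R^{k\times d}\times\R^k$ \emph{$q$-related} if
\[
2\langle y-y',v-v'\rangle\le q|z-z'|^2 .
\]
The first lemma adapts standard facts on monotone operators \cite{Br}.

\begin{lem}\label{rel}
(i) If the two triples are $q$-related, $v\ne0$, $r>0$ and $\big|y-y'-rv/|v|\big|\le r/2$, then
\[
|v|\le3|v'|+q|z-z'|^2/r.
\]
(ii) Let $\Gamma$ be a set of pairwise $q$-related triples whose components $(y,z)$ form a dense set. Let $G(y,z)$ be the set of $v$ such that $(y,z,v)$ is $q$-related to every element of $\Gamma$. Then $G(y,z)$ is nonempty, compact and convex, and the triples in the graph of $G$ are pairwise $q$-related. For every selection $g$ of $G$,
\[
G(y,z)=\{v:\ \langle y-y',v-g(y',z)\rangle\le0\ \text{ for all }y'\}.
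\]
\end{lem}

\begin{proof}
Part (i) follows from $2\langle y-y',v\rangle\ge r|v|$ and $2|y-y'|\le3r$.

For (ii), apply (i) with $r=2$ to finitely many elements of $\Gamma$ whose $y$-components form a $1$-net of a large ball. This shows that $G$ is locally bounded. Its graph is closed and contains $\Gamma$. By density, above each $(y,z)$ there is a point of the closure $\overline\Gamma$. Hence $G(y,z)$ is nonempty and compact, and it is clearly convex.

Let $v\in G(y,z)$ and $v'\in G(y',z')$, and choose $u$ with $(\frac{y+y'}2,\frac{z+z'}2,u)\in\overline\Gamma$. Both $\langle y-y',v-u\rangle$ and $\langle y-y',u-v'\rangle$ are at most $q|z-z'|^2/4$. Adding, we see that the two triples are related. This also gives the inclusion $\subset$ in the last assertion.

Conversely, let $v$ belong to the right-hand set, let $(y',z',v')\in\Gamma$, and put $y_s=y+s(y'-y)$ for $0<s<1$. Then
\[
2\langle y-y',v-v'\rangle\le2\langle y-y',g(y_s,z)-v'\rangle\le q|z-z'|^2/(1-s).
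\]
Letting $s\downarrow0$ gives $v\in G(y,z)$.
\end{proof}

Let $g$ be a monotone generator with $a=0$, and take for $\Gamma$ its graph over the rational points. By (ii), $v\in[g](t,y,z)$ if and only if $(y,z,v)$ is $q_t$-related to $(y',z',g(t,y',z'))$ for all rational $y',z'$. In particular, $[g]$ does not depend on $z$ where $q_t=0$. Also by (ii), elements of $[g]$ satisfy the inequality (G1), with any $\kappa$ for which $g$ does. If $\mathcal N$ is a finite $\frac14$-net of the unit sphere, then (i) gives
\begin{equation}\label{growth}
|v|\le3\max_{e\in\mathcal N}|g(t,re,0)|+q_t|z|^2/r\qquad\text{for }v\in[g](t,y,z),\ |y|\le r/4 .
\end{equation}

\begin{rmk}[Reduction]\label{red}
We use three changes of variables.

(i) Replacing $\dd C$ by $\Psi\,\dd C$, with $\Psi>0$, and $(g,q)$ by $(g/\Psi,q/\Psi)$ changes neither the assumptions nor the solutions. Passing to $\arctan C$, we may assume $C_\tau<\infty$.

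(ii) With $s=t/(1+t)$, the process $\int_0^t(1+u)^{-1}\dd B_u$ is a Brownian motion in $s\in[0,1]$ that generates the time-changed filtration. The integrand $Z$ becomes $(1+t)Z$, and the measures $|Z|^2\dd t$, $a\,\dd t$ and $\nu^2\dd t$ are carried to their analogues. So we may assume $\tau\le1$.

(iii) Multiplication by $w$ turns a contraction evolution in $L^2(a)$ into one in $L^2(0)$. It replaces $g$ by $w_tg(t,y/w_t,z/w_t)-q_ta_ty$, which satisfies (G1) with $a=0$ exactly when $g$ satisfies (G1). Condition (G2) is preserved in both directions. Indeed, by \eqref{growth} applied to $g-qay$, it implies that $\sup_{|y|\le R}|g(t,y,0)|$ is pathwise integrable for every $R$. So in Theorems \ref{gen} and \ref{rep} we may assume $a=0$.
\end{rmk}

In the next two lemmas $\tau\le1$.

\begin{lem}\label{test}
Let $y\in\R^k$, $z\in\R^{k\times d}$, and let $\theta\in\Sigma$ be such that $|B|\le m$ on $[0,\theta]$. Let $R>|y|+2m|z|$, and let $F$ be continuous, nondecreasing and adapted, with $F_0=0$ and $\E F_\theta<\infty$. For each dyadic interval $I=(s,t]$, let $Y^I$ be a continuous semimartingale on $[s\wedge\theta,t\wedge\theta]$ with
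\[
Y^I_{t\wedge\theta}=y+z(B_{t\wedge\theta}-B_{s\wedge\theta}),\qquad|Y^I|\le R,\qquad|\dd K^I|\le\dd F+\frac{|Z^I|^2}{16R}\,\dd t .
\]
Let $(Y^{(n)},Z^{(n)})$ equal $(Y^I,Z^I)$ on each $I$ of length $2^{-n}$. Then $\sup_{(0,\theta]}|Y^{(n)}-y|\to0$ in probability, and $\E\int_0^\theta|Z^{(n)}-z|^2\dd t\to0$.
\end{lem}

\begin{proof}
The process $U^I=Y^I-y-z(B-B_{s\wedge\theta})$ is bounded by $2R$ and vanishes at $t\wedge\theta$. With $\dd F'=\dd F+|z|^2\dd t/(8R)$ we have $2|U^I||\dd K^I|\le2|U^I|\dd F'+\frac12|Z^I-z|^2\dd t$. It\^o's formula and localization give, for $u\in[s,t]$,
\begin{equation}\label{ti}
|U^I_{u\wedge\theta}|^2+\frac12\E_u\int_{u\wedge\theta}^{t\wedge\theta}|Z^I_r-z|^2\dd r\le2\E_u\int_{u\wedge\theta}^{t\wedge\theta}|U^I|\,\dd F' .
\end{equation}
Let $\delta_n$ be the largest increment of $F'_{\cdot\wedge\theta}$ over the dyadic intervals of length $2^{-n}$, and $U^*_n$ the supremum of $|U^I|$ over these intervals. Then $\delta_n\to0$ in $L^1$ and $(U_n^*)^2\le4R\sup_u\E_u\delta_n$. By Doob's inequality $U^*_n\to0$ in probability, and the first claim follows from the continuity of $B$. Summing \eqref{ti} with $u=s$ gives $\E\int_0^\theta|Z^{(n)}-z|^2\dd t\le4\E[U_n^*F'_\theta]\to0$.
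\end{proof}

\begin{lem}\label{reg}
Let $(\Ev_t)$ be a $\Lambda$-Lipschitz $\F$-expectation. Then
\begin{equation}\label{cl}
|\Ev_t[\xi]-\Ev_t[\xi']|^2\le\Lambda^2\E_t|\xi-\xi'|^2 .
\end{equation}
If $Y_t=\Ev_t[\xi]$ has a.s.\ one-sided limits along the dyadic numbers at every time, then it has a continuous version. If moreover $\xi$ is $\F_\theta$-measurable, $\theta\in\Sigma$, then $Y_\theta=\xi$.
\end{lem}

\begin{proof}
To get \eqref{cl}, apply the Lipschitz bound to $\one_A\xi$ and $\one_A\xi'$. In particular $|Y_t|^2\le\Lambda^2\E_t|\xi|^2$. For dyadic $t_n\downarrow t$ we thus have $Y_{t_n}\to Y_{t+}$ in $L^2$, and $Y_t=\Ev_t[Y_{t_n}]\to\Ev_t[Y_{t+}]=Y_{t+}$. So $Y$ has a c\`adl\`ag version.

Let $\sigma\le\theta$ be stopping times of $(\F_{t\wedge\tau})$ with values in a finite grid. Backward induction with the zero-one law gives $\Ev_t[Y_\theta]=Y_{t\wedge\theta}$ on the grid. Using \eqref{cl} on each event $\{\sigma=t\}$ we get
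\[
\|Y_\sigma-\eta\|_2\le\Lambda\|Y_\theta-\eta\|_2,\qquad\eta\in L^2_{\sigma\wedge\tau}.
\]
By approximation from the right, this holds for all $\sigma\le\theta$ in $\Sigma$. Let $\sigma_n$ announce $\theta$, and take $\eta=\E_{\sigma_n}Y_\theta$, which tends to $Y_\theta$. We obtain $Y_{\theta-}=Y_\theta$. Hence $Y$ is continuous. Finally, if $\xi$ is $\F_\theta$-measurable, the zero-one law gives $Y_t=\xi$ on $\{\theta\le t\}$.
\end{proof}

\section{Main results}

\subsection{Existence and uniqueness}

We use one of the following two conditions at the origin.
\begin{itemize}
\item[(G3)] $g(t,0,0)=0$.
\item[(G3$'$)] (G1) holds with some $\kappa<1$, and $\E\big(\int_0^\tau w_t|g(t,0,0)|\,\dd C_t\big)^2<\infty$.
\end{itemize}

\begin{thm}[\bf Generation]\label{gen}
Let $g$ be a monotone generator satisfying (G3) or (G3$'$). For every $\theta\in\Sigma$ and $\xi\in L^2_\theta(a)$, equation \eqref{gb} has a unique weighted solution $Y$. Under (G3$'$),
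\[
\E\Big[\sup_{t\le\theta}w_t^2|Y_t|^2+\int_0^\theta w_t^2|Z_t|^2\dd t\Big]<\infty.
\]
Under (G3), the maps $\Ev^g_{\sigma,\theta}[\xi]:=Y_\sigma$ form a contraction evolution in $L^2(a)$.
\end{thm}

\begin{proof}[\bf Proof of uniqueness]
Let $Y,Y'$ be weighted solutions. The drift of $w^2|Y-Y'|^2$ is
\[
w^2\big(2qa|Y-Y'|^2+q|Z-Z'|^2-2\langle Y-Y',V-V'\rangle\big)\dd C\ \ge0 .
\]
This process is of class (D), so it is a submartingale and
\begin{equation}\label{contr}
w_\sigma^2|Y_\sigma-Y'_\sigma|^2\le\E_\sigma\big[w_\theta^2|Y_\theta-Y'_\theta|^2\big].
\end{equation}
Uniqueness follows. The other assertions are proved in Section 4.
\end{proof}

\begin{rmk}
Condition \eqref{lzf} implies (G1) with $a=\beta\mu+\frac\rho2\nu^2$ and $\kappa=1/\rho$. Assumption (H1) of \cite{LZF} then gives (G3$'$). Their growth assumption (H3) is a moment bound for $g(t,\cdot,0)-g(t,0,0)$ on balls of radius $r\alpha_t$, where $\alpha_t\ge\alpha_\tau>0$, so with (H1) it gives (G2). Thus Theorem \ref{gen} contains \cite[Theorem 3.1]{LZF}. The case (G3) allows $\rho=1$. The linear example in \cite[Section 2.2]{LZF} shows that class (D) cannot then be replaced by an integrable supremum.
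\end{rmk}

\subsection{Representation}

A \emph{frame} is a continuous adapted process $O$ on $[0,\tau]$ with values in the orthogonal $k\times k$ matrices. We say that $\Ev$ \emph{preserves constants} if $\Ev_{\sigma,\theta}[x]=x$ for all $x\in\R^k$ whenever $w_\theta$ is bounded. The following is the central result of the paper.

\begin{thm}[\bf Representation]\label{rep}
A family $\Ev$ is a contraction evolution in $L^2(a)$ if and only if there are a frame $O$, a clock $C$ and a monotone generator $g$ satisfying (G3) such that
\begin{equation}\label{conj}
\Ev_{\sigma,\theta}[\xi]=O_\sigma\,\Ev^g_{\sigma,\theta}[O_\theta^*\xi]\qquad\text{for all }\sigma\le\theta\text{ in }\Sigma,\ \xi\in L^2_\theta(a).
\end{equation}
Moreover:
\begin{itemize}
\item[(i)] given $O$ and $C$, the map $[g](t,\cdot,\cdot)$ is a.e.\ unique;
\item[(ii)] if all trajectories are It\^o processes, one can take $O=I$ and $C_t=t$;
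\item[(iii)] if $\Ev$ preserves constants, then all trajectories are It\^o processes, and the generator in (ii) satisfies $g(t,y,0)=0$ for all $y$.
\end{itemize}
\end{thm}

For nonlinear expectations, neither stopping times nor continuity need appear in the hypotheses.

\begin{cor}\label{fexp}
Let $\tau=T<\infty$ and $a\ge0$ be constants, and let $(\Ev_t)$ be an $\R^k$-valued $\F$-expectation. The following are equivalent.
\begin{itemize}
\item[(a)] $\|\Ev_s[\xi]-\Ev_s[\xi']\|_2\le e^{a(t-s)}\|\xi-\xi'\|_2$ for all $s\le t\le T$ and $\xi,\xi'\in L^2_t$.
\item[(b)] $\Ev_t=\Ev^g_{t,T}$, with the clock $C_t=t$, for a generator satisfying \eqref{mono} and $g(t,y,0)=0$.
\end{itemize}
\end{cor}

\begin{proof}
Theorem \ref{gen} gives (b)$\Rightarrow$(a). Assume (a), and write $Y^\xi_t=\Ev_t[\xi]$. By the zero-one law, each $w^2|Y^\xi-Y^{\xi'}|^2$ is a submartingale. For $x\in\R^k$ we have $4\langle Y^\xi,x\rangle=|Y^\xi+x|^2-|Y^\xi-x|^2$, so $Y^\xi$ has one-sided limits along the dyadic numbers. By Lemma \ref{reg} it has a continuous version.

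Put $\Ev_{\sigma,\theta}[\xi]=Y^\xi_\sigma$ for $\xi\in L^2_\theta$. This equals $\xi$ when $\xi$ is $\F_\sigma$-measurable. Optional sampling gives \eqref{contr} for $Y^\xi$ and $Y^{\xi'}$, hence (E3) and (E4). Taking $\xi'=Y^\xi_{\sigma'}$ gives (E1). Comparing $\one_A\xi$ with $\xi$ and with $0$ gives (E2). Now apply Theorem \ref{rep}(iii).
\end{proof}

\begin{rmk}
(i) For $k=1$, the domination condition of \cite{Pe} gives $|\Ev_{s,t}[\xi]-\Ev_{s,t}[\xi']|\le\Ev^{h}_{s,t}[|\xi-\xi'|]$ with $h=\mu(|y|+|z|)$. By Theorem \ref{gen} for $h$, it implies the contraction inequality with $a=\mu+\mu^2/2$.

(ii) The axioms of an $\F$-expectation and condition (a) pass to limits. So if generators $g_n$ satisfy the conditions in (b) with the same $a$, and $\Ev^{g_n}_{t,T}[\xi]$ converges in $L^2$ for all $t$ and $\xi$, then the limit is again of the form (b). No convergence of the $g_n$ is required.
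\end{rmk}

\subsection{Arbitrary Lipschitz constants}

\begin{thm}[\bf Lipschitz stability forces a stochastic Lipschitz generator]\label{lip}
Let $(\Ev_t)$ be a translation invariant, $\Lambda$-Lipschitz, $\R^k$-valued $\F$-expectation. There are a predictable generator $g(t,z)$ with $g(t,0)=0$ and a predictable $\nu\ge0$ such that
\[
|g(t,z)-g(t,z')|\le\nu_t|z-z'|,\qquad \E_\sigma\int_\sigma^\tau\nu_t^2\,\dd t\le(15\Lambda)^{k+4}\quad(\sigma\in\Sigma),
\]
and such that, for every $\xi\in L^2_\tau$, a version of $\Ev_\cdot[\xi]$ is the unique solution $Y$ of \eqref{bsde} with $|Y|^2$ of class (D). The generator is a.e.\ unique among those continuous in $z$.
\end{thm}

\begin{cor}\label{wlip}
Let $\Ev_{\sigma,\theta}:L^2_\theta(a)\to L^2_\sigma(a)$ satisfy (E1), (E2), and (E3) with a factor $\Lambda$ on the right. Assume that $\Ev_{\sigma,\theta}[\xi+\eta]=\Ev_{\sigma,\theta}[\xi]+\eta$ for $\F_\sigma$-measurable $\eta\in L^2_\theta(a)$. Then there is a generator $g(t,z)$ with
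\begin{equation}\label{sl}
g(t,0)=0,\qquad|g(t,z)-g(t,z')|\le\nu_t|z-z'|,\qquad\int_0^\tau\nu_t^2\dd t<\infty\ \text{ a.s.},
\end{equation}
such that $t\mapsto\Ev_{t\wedge\tau,\tau}[\xi]$ has a version solving \eqref{bsde}, for every $\xi\in L^2_\tau(a)$. Conversely, every $g$ satisfying \eqref{sl} generates such a family, with $a=\nu^2/2$ and $\Lambda=1$.
\end{cor}

\begin{proof}
The converse follows from Theorem \ref{gen}. For the direct part, note that $\Ev_{\sigma,\theta}[\xi]=\xi$ on $\{\sigma=\theta\}$, because $\xi\one_{\{\sigma=\theta\}}$ is $\F_\sigma$-measurable. Let $\tau_m=\tau\wedge\inf\{t:w_t\ge m\}$. Theorem \ref{lip}, with horizon $\tau_m$ and constant $m\Lambda$, applies to $\Ev_{t\wedge\tau_m,\tau_m}$ and gives a generator $g_m$. By the preceding observation $g_{m+1}$ also represents this family, so $g_{m+1}=g_m$ on $[0,\tau_m]$. For the same reason, the solutions with terminal values $\Ev_{\tau_m,\tau}[\xi]$ extend one another and give a version of $\Ev_{t\wedge\tau,\tau}[\xi]$. Since $(\tau_m)$ is stationary, the proof is complete.
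\end{proof}

\subsection{Examples}

Let $\tau=1$ and $C_t=t$. The first two examples show that the class in Theorem \ref{gen} is strictly larger than \eqref{lzf}.

\begin{ex}
Let $g(y,z)=-|y|^2y+y\sin|z|$. We have $2\langle y-y',|y|^2y-|y'|^2y'\rangle\ge(|y|^2+|y'|^2)|y-y'|^2$ and
\[
2\langle y-y',y\sin|z|-y'\sin|z'|\rangle\le(2+|y'|^2)|y-y'|^2+|z-z'|^2 .
\]
So \eqref{mono} holds with $a=1$, although the Lipschitz constant in $z$ is unbounded in $y$.
\end{ex}

\begin{ex}
Let $k=1$ and $g(y,z)=\inf_{r>0}\{|z|^2/(2r)+((r-y)^+)^3\}$. This function is finite and convex, and $g(0,z)$ is a positive multiple of $|z|^{3/2}$. Let $\delta=y-y'>0$. Comparing $r+\delta$ with $r$ in the two infima, and using
\[
\frac{|z|^2}{r+\delta}\le\frac{|z'|^2}{r}+\frac{|z-z'|^2}{\delta},
\]
we get \eqref{mono} with $a=0$. So this superlinear BSDE is well posed for every $\xi\in L^2$.
\end{ex}

\begin{ex}
Let $k=d=1$, $\phi(y)=y+\eps y^+$ with $\eps>0$, and $\Ev_{\sigma,\theta}[\xi]=\phi^{-1}(\E_\sigma\phi(\xi))$. This family preserves constants and satisfies (E1), (E2), (E4), and (E3) with the factor $1+\eps$. The drift of the trajectory $\phi^{-1}(B-x)$ is a nonzero multiple of the local time of $B$ at $x$. A measure $\dd\PP\times\dd C$ charges only countably many of the disjoint sets $\{B=x\}$, so \eqref{conj} fails. Thus the constant one in Theorem \ref{rep} is sharp, and translation invariance cannot be dropped from Theorem \ref{lip}.
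\end{ex}

\section{The proof of the existence part of Theorem \ref{gen}}

By Remark \ref{red} we assume $a=0$, $\tau\le1$ and $C_\tau<\infty$. Put $f_t=|g(t,0,0)|$. By (G2) and the Borel--Cantelli lemma, there are constants $\eps_r>0$ such that
\[
\Psi=1+q+f+\sum_{r=1}^\infty\eps_r\max_{e\in\mathcal N}|g(\cdot,re,0)|
\]
is a.s.\ $\dd C$-integrable on $[0,\tau]$. We pass to the clock $\int\Psi\,\dd C$. Then $q\le1$ and $f\le1$. By \eqref{growth}, for all $R,\eps>0$ there is a constant $M(R,\eps)$ with
\begin{equation}\label{sub}
|v|\le M(R,\eps)+\eps q_t|z|^2\qquad\text{for }v\in[g](t,y,z),\ |y|\le R .
\end{equation}

\subsection{A compactness lemma}

\begin{lem}\label{comp}
Let $\theta\in\Sigma$ with $C_\theta$ bounded, and let $0\le\lambda_n\to0$. Suppose that, on $[0,\theta]$,
\[
\dd Y^n=Z^n\dd B-V^n\dd C,\qquad|Y^n|\le R,\qquad V^n\in[g](\cdot,Y^n+\lambda_nV^n,Z^n),
\]
and that $Y^n_\theta\to\eta$ in $L^2$. Then a subsequence of $(Y^n)$ converges weakly in $L^1(\dd\PP\times\dd C)$ to a solution on $[0,\theta]$ that is bounded by $R$ and has terminal value $\eta$.
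\end{lem}

\begin{proof}
If $\lambda_n>0$, monotonicity gives $\langle V^n,V^n-g(\cdot,Y^n,Z^n)\rangle\le0$, so $|V^n|\le|g(\cdot,Y^n,Z^n)|$. In all cases, then, $|V^n|\le M(R,\eps)+\eps q|Z^n|^2$. It\^o's formula for $|Y^n|^2$, with $\eps=1/(4R)$, bounds $\E\int_0^\theta|Z^n|^2\dd t$ uniformly in $n$. Since $\eps$ is arbitrary, $(V^n)$ is uniformly integrable for $\dd\PP\times\dd C$.

Along a subsequence, $Y_0^n\to y_0$, $Z^n\to Z$ weakly in $L^2(\dd\PP\times\dd t)$, and $V^n\to V$ weakly in $L^1(\dd\PP\times\dd C)$. Put $Y=y_0+\int Z\,\dd B-\int V\dd C$. By linearity, $Y^n\to Y$ weakly in $L^1(\dd\PP\times\dd C)$, and $Y^n_\sigma\to Y_\sigma$ weakly in $L^1$ for each $\sigma\le\theta$. Hence $Y_\theta=\eta$ and $|Y|\le R$. By It\^o's formula,
\begin{equation}\label{en}
\begin{split}
\E\int_0^\theta\big(2\langle Y^n,V^n\rangle-q|Z^n|^2\big)\dd C&=|Y_0^n|^2-\E|Y^n_\theta|^2\\
&\to|y_0|^2-\E|\eta|^2=\E\int_0^\theta\big(2\langle Y,V\rangle-q|Z|^2\big)\dd C .
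\end{split}
\end{equation}
Let $Y',Z'$ be bounded predictable processes. Then $V'=g(\cdot,Y',Z')$ is bounded by \eqref{sub}, and
\[
2\langle Y^n-Y',V^n-V'\rangle-q|Z^n-Z'|^2\le-2\lambda_n\langle V^n,V^n-V'\rangle\le\lambda_n|V'|^2/2 .
\]
Integrate and expand the left side. The quadratic terms converge by \eqref{en}, and the others by weak convergence. Therefore
\[
\E\int_0^\theta\big(2\langle Y-Y',V-V'\rangle-q|Z-Z'|^2\big)\dd C\le0 .
\]
Let $(Y',Z')$ equal a rational point $(y',z')$ on a predictable set $H$, and $(Y,Z\one_{\{|Z|\le l\}})$ off $H$. Let $l\to\infty$. Since $H$ is arbitrary, $(Y,Z,V)$ is a.e.\ $q$-related to $(y',z',g(\cdot,y',z'))$. Hence $V\in[g](\cdot,Y,Z)$ a.e.
\end{proof}

\subsection{Construction of the solution}

We may take $\tau$ as the terminal time. Let $\tau_m=\tau\wedge\inf\{t:C_t\ge m\}$, a stationary sequence.

\medskip\noindent{\bf First Step: an a priori estimate.}
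Let $\dd Y=Z\,\dd B-V\dd C$ on $[0,\theta]$, with $\sup|Y|\in L^2$ and
\begin{equation}\label{coer}
2\langle Y,V\rangle\le\kappa q|Z|^2+2|Y|f .
\end{equation}
Solutions satisfy \eqref{coer}. Put $\Phi_t=\int_0^tf\,\dd C$. We claim that
\begin{equation}\label{ap}
|Y_\sigma|^2\le c\,\E_\sigma\big[|Y_\theta|^2+\Phi_\theta^2\big],\qquad\sigma\le\theta,
\end{equation}
where $c$ depends only on $\kappa$. Under (G3), $|Y|^2$ is a submartingale and $c=1$. Under (G3$'$), put $Y^*=\sup_{[\sigma,\theta]}|Y|$. It\^o's formula gives
\[
(1-\kappa)\E_\sigma\int_\sigma^\theta|Z|^2\dd t\le\E_\sigma\big[|Y_\theta|^2+2\Phi_\theta Y^*\big],
\]
and the Burkholder--Davis--Gundy inequality bounds $\E_\sigma(Y^*)^2$ by a multiple of the same quantity. By Young's inequality, \eqref{ap} holds with $\E_\sigma[(Y^*)^2+\int_\sigma^\theta|Z|^2\dd t]$ on the left, as in \cite[Proposition 2.2]{LZF}.

\medskip\noindent{\bf Second Step: bounded terminal values at $\tau_m$.}
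The operator $-[g](t,\cdot,z)$ is monotone, and it is maximal by its definition. By Minty's theorem \cite{Mi}, for $\lambda>0$ there is a unique $v=g_\lambda(t,y,z)$ with $v\in[g](t,y+\lambda v,z)$. It is measurable, being the unique solution of countably many inequalities that are measurable in the parameters and continuous in $v$. Writing $\delta$ for differences, we have
\[
2\langle\delta y,\delta g_\lambda\rangle+2\lambda|\delta g_\lambda|^2\le\kappa q|\delta z|^2,\qquad\text{hence}\qquad|\delta g_\lambda|^2\le\lambda^{-2}|\delta y|^2+\lambda^{-1}q|\delta z|^2 .
\]
Also $|g_\lambda(t,0,0)|\le f_t$, as in the proof of Lemma \ref{comp}.

Let $\eta$ be bounded and $\F_{\tau_m}$-measurable. The Lipschitz BSDE on $[0,\tau_m]$ with generator $g_\lambda$, clock $C$ and terminal value $\eta$ has a solution with $\sup|Y|\in L^2$. Indeed, the Picard map is a strict contraction for the squared norm $\E\int_0^{\tau_m}e^{\gamma C}(|Y|^2+q|Z|^2)\dd C$ when $\gamma$ is large \cite{EH}. This solution satisfies \eqref{coer}, and $\Phi_{\tau_m}\le m$. By \eqref{ap} it is bounded uniformly in $\lambda$. Lemma \ref{comp} now gives a bounded solution of \eqref{gb} on $[0,\tau_m]$ with terminal value $\eta$.

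\medskip\noindent{\bf Third Step: the general case.}
Let $Y^m$ be the bounded solution on $[0,\tau_m]$ with terminal value $\xi\one_{\{|\xi|\le m,\ \tau_m=\tau\}}$. By \eqref{ap}, $|Y^m_t|^2\le N_t:=c\,\E_t[|\xi|^2+\Phi_\tau^2]$ on $[0,\tau_m]$. For $l>m$,
\[
\E|Y^l_{\tau_m}-Y^m_{\tau_m}|^2\le\E\big[|\xi|^2\one_{\{|\xi|>m\}}\big]+\E\big[N_\tau\one_{\{\tau_m<\tau\}}\big],
\]
which tends to $0$ as $m\to\infty$. The process $|Y^l-Y^m|^2$ is a submartingale on $[0,\tau_m]$. By Doob's inequality, $Y^m$ converges uniformly in probability to a continuous adapted $Y$, with $Y_\tau=\xi$ and $|Y|^2\le N$.

Apply Lemma \ref{comp}, with $\lambda_n=0$, up to the time $\tau\wedge\inf\{t:C_t+N_t\ge m\}$, where $m>N_0$. It shows that $Y$ is a solution up to that time. These times are stationary, so $Y$ is a weighted solution on $[0,\tau]$. Under (G3$'$), the stronger form of \eqref{ap} at these times and monotone convergence give the stated integrability.

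\medskip\noindent{\bf Fourth Step: the evolution.}
Assume (G3), so that $0$ is a solution. Then (E1)--(E3) follow from \eqref{contr}, and the trajectories are continuous. By (E3), it suffices to check the second part of (E4) when $\xi_n=\xi$ is $\F_\sigma$-measurable and bounded, say by $R$.

Let $Y^n$ be the weighted solution on $[0,\theta_n]$ with terminal value $\xi$. Then $|Y^n|\le R$. On $\{\sigma<\tau_m\}$, It\^o's formula and \eqref{sub} with $\eps=1/(4R)$ give
\[
|Y^n_\sigma-\xi|^2\le\E_\sigma\big[4R^2\one_{\{\theta_n>\tau_m\}}+4R\,M(R,\eps)(C_{\theta_n\wedge\tau_m}-C_\sigma)\big]\to0\qquad(n\to\infty).
\]
These events increase to $\{\sigma<\tau\}$, and $Y^n_\sigma=\xi$ on $\{\sigma=\tau\}$. So $Y^n_\sigma\to\xi$ in $L^2$, and Theorem \ref{gen} is proved.\qed

\section{The proof of Theorem \ref{rep}}

Conjugation by a frame preserves (E1)--(E4), so the ``if'' part follows from Theorem \ref{gen}. Conversely, let $\Ev$ be a contraction evolution. We assume $a=0$ and $\tau\le1$.

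By (E2), $0$ is a trajectory. Let $Y,Y'$ be trajectories, and let $\sigma\le\theta$ precede both horizons. Applying (E3) to $\one_AY_\theta$ and $\one_AY'_\theta$, $A\in\F_\sigma$, shows that $|Y-Y'|^2$ is a submartingale up to the smaller horizon. In particular $|Y|^2$ is a submartingale of class (D). By polarization, $\langle Y,Y'\rangle$ is a semimartingale.

\medskip\noindent{\bf First Step: reference trajectories.}
We construct trajectories $Y^j$, $j\ge1$, with horizons $\theta_j$ and the following property.
\begin{itemize}
\item[(N)] For all $R,\eps>0$ there is an a.s.\ finite $J$ such that, for every $t<\tau$ and $|x|\le R$, some $j\le J$ satisfies $t<\theta_j$ and $|Y^j_t-x|<\eps$.
\end{itemize}

Fix $x$ and $\eps$. Say that a family of trajectories \emph{covers} the time $t$ if one of them has horizon greater than $t$ and is at distance less than $\eps$ from $x$ at time $t$. Let $\Sigma_0$ be the set of $\sigma\in\Sigma$ for which some finite family a.s.\ covers all $t<\sigma$. It contains $0$ and is stable under maxima. So there are $\sigma_n\in\Sigma_0$ increasing to $\sigma^*=\operatorname{ess\,sup}\Sigma_0$.

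Let $X$ and $X^n$ be the trajectories with terminal value $x$ and horizons $\sigma^*$ and $(\sigma^*+\frac1n)\wedge\tau$. Add them to a finite family for $\sigma_n$. Let $\sigma_n'$ be the infimum of the times that the enlarged family does not cover. Then $\sigma'_n\in\Sigma_0$, so $\sigma_n'\le\sigma^*$.

The event $A_n=\{\sup_{[\sigma_n,\sigma^*]}|X-x|<\eps\}$ has probability tending to $1$, by the continuity of $X$. On $A_n$ we have $\sigma_n'\ge\sigma^*$. On the event
\[
A_n\cap\{\sigma^*<\tau,\ |X^n_{\sigma^*}-x|<\eps\}
\]
we would have $\sigma'_n>\sigma^*$, so this event is null. By (E4) its probability tends to $\PP(\sigma^*<\tau)$. Hence $\sigma^*=\tau$ and $\PP(\sigma_n'=\tau)\to1$. Collecting the enlarged families for all $n$ and all rational $x$ and $\eps$, we obtain (N) by the compactness of balls.

\medskip\noindent{\bf Second Step: the frame.}
Let $e_1,\dots,e_k$ be the standard basis, $\eps=1/(4k)$ and $\sigma_0=0$. Given $\sigma_i$, on $\{\sigma_i<\tau\}$ let $j_l$ be the least $j$ with $\theta_j>\sigma_i$ and $|Y^j_{\sigma_i}-e_l|<\eps$. Let $M^i$ be the matrix with columns $Y^{j_1},\dots,Y^{j_k}$. Let $\sigma_{i+1}$ be the first $t>\sigma_i$ at which, for some $l$, either $t=\theta_{j_l}$ or $|Y^{j_l}_t-e_l|=2\eps$. On $\{\sigma_i=\tau\}$ put $\sigma_{i+1}=\tau$.

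By (N), each path uses only finitely many indices. Each step ends at one of finitely many horizons, or contains an oscillation of size $\eps$ of one of finitely many continuous functions. So $(\sigma_i)$ is stationary.

On $[\sigma_i,\sigma_{i+1}]$ we have $|M^i-I|\le1/2$, so $Q^i=M^i((M^i)^*M^i)^{-1/2}$ is well defined and orthogonal. For any trajectory $Y$,
\[
(Q^i)^*Y=((M^i)^*M^i)^{-1/2}(M^i)^*Y
\]
is a smooth function of scalar products of trajectories. The indices $j_l$ are $\F_{\sigma_i}$-measurable. Hence $(Q^i)^*Y$ is a semimartingale on $[\sigma_i,\sigma_{i+1}]$, up to the horizon of $Y$. Define
\[
O_0=I,\qquad O_t=Q^i_t(Q^i_{\sigma_i})^*O_{\sigma_i}\quad\text{for }t\in[\sigma_i,\sigma_{i+1}].
\]
Then $O$ is a frame, and $O^*Y$ is a semimartingale for every trajectory $Y$.

We replace $\Ev_{\sigma,\theta}[\xi]$ by $O^*_\sigma\Ev_{\sigma,\theta}[O_\theta\xi]$, and $Y^j$ by $O^*Y^j$. Property (N) is invariant under rotations. From now on all trajectories are semimartingales.

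\medskip\noindent{\bf Third Step: the clock and the growth of the drift.}
Let $Y,Y'$ be trajectories, and take any clock with $\dd K=V\dd C$ and $\dd K'=V'\dd C$. The drift of the submartingale $|Y-Y'|^2$ is nonnegative. By It\^o's formula,
\begin{equation}\label{pair}
(Y,Z,V)\text{ and }(Y',Z',V')\text{ are }q\text{-related, a.e.\ before both horizons.}
\end{equation}
Define
\[
C_t=t+\sum_{j\ge1}2^{-j}\arctan\int_0^t|\dd K^j| .
\]
We claim that for all $R\ge1$ and $\delta>0$ there are $\theta\in\Sigma$ with $\PP(\theta<\tau)<\delta$, and a continuous nondecreasing adapted $F$ with $\dd F\ll\dd C$ and $F_\theta$ bounded, such that every trajectory satisfies
\begin{equation}\label{drift}
|\dd K|\le\dd F+\frac{|Z|^2}{16R}\,\dd t\qquad\text{on }\{|Y|\le R\}\cap[0,\theta].
\end{equation}

Let $r=32R$. By (N), choose an integer $J$ such that, outside an event of probability less than $\delta/2$, the points $Y^j_t$ with $j\le J$ and $\theta_j>t$ form a $1$-net of the ball of radius $R+r$ at every $t<\tau$. Put
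\[
\dd F=\sum_{j\le J}\Big(3|\dd K^j|+\frac2r|Z^j|^2\dd t\Big).
\]
Let $\theta\le\tau$ be the first time at which the net property fails or $F$ reaches a sufficiently large constant. Given $Y$, use \eqref{pair} with the clock $C+\int|\dd K|$. Before $\theta$, where $|Y|\le R$ and $V\ne0$, some $Y^j$ is within distance $1$ of $Y-rV/|V|$. Lemma \ref{rel}(i) then gives \eqref{drift}.

Since $R$ and $\delta$ are arbitrary, every trajectory has $\dd K=V\dd C$ for the single clock $C$.

\medskip\noindent{\bf Fourth Step: the generator.}
Let $y,z$ be rational and $m\ge1$ an integer. Put $R=1+|y|+2m|z|$ and $\delta=1/m$. Take $\theta$ from the third step, and stop it further when $|B|$ reaches $m$. For each dyadic $I=(s,t]$, let $Y^I$ be the trajectory with horizon $t\wedge\theta$ and terminal value $y+z(B_{t\wedge\theta}-B_{s\wedge\theta})$. It is bounded by $R$, since $|Y^I|^2$ is a submartingale. The set $\{q=0\}$ is Lebesgue null, so we may choose $Z^I=z$ on it. By \eqref{drift} and Lemma \ref{test}, $(Y^{(n)},Z^{(n)})\to(y,z)$ a.e.\ on $[0,\theta]$ along a subsequence. Also $\PP(\theta<\tau)\to0$ as $m\to\infty$.

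Let $\Gamma_t(\omega)$ be the countable set of triples $(Y_t,Z_t,V_t)$ of all these trajectories and of the $Y^j$, keeping those whose horizon is at least $t$. By \eqref{pair} and the preceding paragraph, $\Gamma_t$ satisfies the hypotheses of Lemma \ref{rel}(ii) a.e. Let $G(t,y,z)$ be given by that lemma, and let $g(t,y,z)$ be its element of least norm. On the exceptional set put $g=0$.

The function $g$ is measurable, being the limit of the least-norm solutions of the first $n$ affine inequalities that define $G$. By Lemma \ref{rel}(ii), $g$ satisfies (G1) and $[g]=G$. The triple $(y,0,g(t,y,0))$ is related to those of the $Y^j$. So the proof of \eqref{drift} gives $|g(t,y,0)|\dd C\le\dd F$ on $[0,\theta]$ for $|y|\le R$, and (G2) holds.

By \eqref{pair}, every trajectory satisfies $V\in G(\cdot,Y,Z)$ a.e. For the zero trajectory this gives $0\in G(t,0,0)$, hence (G3). Every trajectory is therefore a weighted solution, and $\Ev=\Ev^g$ by uniqueness. This proves \eqref{conj}.

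\medskip\noindent{\bf Fifth Step: assertions (i)--(iii).}
Suppose that $\Ev=\Ev^{g'}$ for a monotone generator $g'$ and some clock. The density argument in the fourth step holds a.e.\ for that clock too. The set $\Gamma_t$, formed with that clock, lies in the graph of $[g']$; here we use that $[g']$ does not depend on $z$ where $q=0$. So $g'$ is a selection of $G$, and $[g']=G$ by Lemma \ref{rel}(ii). This proves (i).

If all trajectories are It\^o processes, omit the second step and take $C_t=t$ in the third. This proves (ii).

Finally, let the original evolution preserve constants. After multiplication by $w$, the processes $w_tx$ are trajectories up to the stationary times $\tau\wedge\inf\{t:w_t\ge m\}$. For rational $x$ they have property (N), and they are absolutely continuous. Every trajectory is a semimartingale, because $\langle Y,x\rangle=w^{-1}\langle Y,wx\rangle$. The third step, with these reference trajectories, gives $\dd K\ll\dd t$. In the original variables, $0\in[g](t,x,0)$ a.e.\ for all rational $x$. Hence $\langle y-x,g(t,y,0)\rangle\le a_t|y-x|^2$ for all $y$ and $x$, which forces $g(t,y,0)=0$. This proves (iii).\qed

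\section{The proof of Theorem \ref{lip}}

We assume $\tau\le1$ and put $c=(7\Lambda)^4(1+14\Lambda)^k$. Note that $4c\le(15\Lambda)^{k+4}$.

\subsection{A discrete inequality}

\begin{lem}\label{key}
Let $(\mathcal G_j)_{0\le j\le n}$ be a filtration, with conditional expectations $\E_j$. For $j<n$, let $\Delta_j$ be a square integrable, $\mathcal G_{j+1}$-measurable vector in $\R^k$. Assume that
\begin{equation}\label{nogain}
|x|^2\le\Lambda^2\,\E_i\Big|\sum_{j\ge i}H_j\Delta_j-x\Big|^2
\end{equation}
for all $i$, all $x\in\R^k$ and all $\mathcal G_j$-measurable $H_j\in\{0,1\}$. Then, for all $i$ and $\lambda>0$,
\[
\E_i\sum_{j\ge i}|\E_j\Delta_j|\le\frac c\lambda+\lambda\,\E_i\sum_{j\ge i}|\Delta_j|^2 .
\]
\end{lem}

\begin{proof}
Put $\alpha_j=\E_j\Delta_j$, $\gamma_j=\E_j|\Delta_j|^2$ and $\eps=1/(7\Lambda)$. Fix a unit vector $e$. Let $b_j=|\alpha_j|$ if $|\alpha_j|>\lambda\gamma_j$ and $\big|\alpha_j/|\alpha_j|-e\big|\le\eps$, and let $b_j=0$ otherwise. Since $|\alpha_j|^2\le\gamma_j$, we have $b_j\le1/\lambda$. Put
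\[
W_i=\E_i\sum_{j\ge i}b_j,\qquad S=\max_i\|W_i\|_\infty<\infty .
\]
The unit sphere has an $\eps$-net with at most $(1+2/\eps)^k$ points. So it suffices to prove $S\le\eps^{-4}/\lambda$.

Suppose not, and put $h=\eps^2S$. Then $1/\lambda\le\eps^2h$. Choose $i$ such that $A=\{W_i>(1-\eps^2)S\}$ has positive probability. For $j\ge i$, let $H_j=1$ if $b_j>0$ and $\sum_{i\le l<j}b_l<h$, and let $H_j=0$ otherwise. The total $D=\sum_{j\ge i}H_jb_j$ satisfies $D\le h+1/\lambda\le2h$. Conditioning at the first index at which the partial sums have reached $h$, we get
\[
W_i\le2h+S\,\PP(D\ge h\,|\,\mathcal G_i).
\]
Hence $\PP(D<h\,|\,\mathcal G_i)\le3\eps^2$ on $A$. Now write
\[
\sum_{j\ge i}H_j\Delta_j-he=\sum_{j\ge i}H_j(\Delta_j-\alpha_j)+\sum_{j\ge i}H_j(\alpha_j-b_je)+(D-h)e .
\]
The first term has conditional second moment at most $\E_i\sum H_j\gamma_j\le2h/\lambda\le2\eps^2h^2$. The second is bounded by $\eps D\le2\eps h$. On $A$, the third has conditional second moment at most $3\eps^2h^2+\eps^4h^2\le4\eps^2h^2$. So \eqref{nogain} with $x=he$ gives $h\le6\eps\Lambda h<h$ on $A$, a contradiction.
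\end{proof}

\subsection{Construction of the generator}

Call $Y=\Ev_\cdot[\xi]$ a bounded trajectory if $\xi$ is bounded. By \eqref{cl}, $|Y|\le\Lambda\|\xi\|_\infty$.

Consider a grid $0=t_0<\dots<t_n=1$, with $\mathcal G_j=\F_{t_j\wedge\tau}$, and finitely many bounded trajectories $Y^0=0,Y^1,\dots,Y^m$. Let $\iota_j$ be $\mathcal G_j$-measurable indices. Translation invariance and the zero-one law give $\Ev_{t_j}[Y^{\iota_j}_{t_{j+1}}-Y^{\iota_j}_{t_j}]=0$. By backward induction,
\[
\Ev_{t_i}\Big[x+\sum_{j\ge i}\big(Y^{\iota_j}_{t_{j+1}}-Y^{\iota_j}_{t_j}\big)\Big]=x,\qquad x\in\R^k .
\]
Take a second sequence of indices $\iota'_j$, and put
\begin{equation}\label{inc}
\Delta_j=\big(Y^{\iota_j}_{t_{j+1}}-Y^{\iota_j}_{t_j}\big)-\big(Y^{\iota'_j}_{t_{j+1}}-Y^{\iota'_j}_{t_j}\big).
\end{equation}
Multiplying by $H_j$ amounts to setting both indices to $0$ where $H_j=0$. So \eqref{cl} shows that these $\Delta_j$ satisfy \eqref{nogain}.

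\medskip\noindent{\bf First Step: bounded trajectories are continuous semimartingales.}
Let $|Y|\le R$, and let $\Delta_j$ be the increments of $Y$ on any grid. Expanding $|Y_1|^2-|Y_0|^2$ gives
\[
\E\sum_j|\Delta_j|^2\le R^2+2R\,\E\sum_j|\E_j\Delta_j| .
\]
Lemma \ref{key} with $\lambda=1/(4R)$ then yields $\E\sum_j|\E_j\Delta_j|\le8Rc+R/2$. Thus $Y$ is a bounded quasimartingale. It has one-sided limits along the dyadic numbers, so it has a continuous version by Lemma \ref{reg}. A bounded continuous quasimartingale is the sum of a martingale and a continuous process of integrable variation \cite[Chapters VI--VII]{DM}. So $\dd Y=Z\,\dd B-\dd K$ with $\E\int|\dd K|<\infty$. It\^o's formula gives $\E\int|Z|^2\dd t<\infty$.

\medskip\noindent{\bf Second Step: the inequality in continuous time.}
We claim that for predictable index processes $\iota,\iota'$ with values in $\{0,\dots,m\}$, dyadic $s$ and $A\in\F_{s\wedge\tau}$,
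\begin{equation}\label{ct}
\E\Big[\one_A\int_s^1\big(|\dd\bar K|-\lambda|\bar Z|^2\dd t\big)\Big]\le\frac c\lambda\,\PP(A),\qquad\dd\bar K=\dd K^\iota-\dd K^{\iota'},\quad\bar Z=Z^\iota-Z^{\iota'} .
\end{equation}
It suffices to prove this with $|\dd\bar K|$ replaced by $\langle u,\dd\bar K\rangle$, where $u$ is predictable and $|u|\le1$. By approximation in the finite measure $\dd\PP\times\sum_{j\le m}(|\dd K^j|+|Z^j|^2\dd t)$, we may assume that $\iota,\iota',u$ are elementary on a dyadic grid.

Then $U=\int\bar Z\,\dd B-\bar K$ is bounded, and its increments on every finer grid have the form \eqref{inc}. With sums over $t_j\ge s$, Lemma \ref{key} gives
\[
\E\Big[\one_A\int_s^1\langle u,\dd\bar K\rangle\Big]\le\E\Big[\one_A\sum|\E_j\Delta_j|\Big]\le\frac c\lambda\PP(A)+\lambda\,\E\Big[\one_A\sum|\Delta_j|^2\Big].
\]
The last expectation equals
\[
\E\Big[\one_A\Big(|U_1|^2-|U_s|^2+2\sum\langle U_{t_j},\bar K_{t_{j+1}}-\bar K_{t_j}\rangle\Big)\Big].
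\]
As the mesh tends to $0$, it converges to $\E[\one_A\int_s^1|\bar Z|^2\dd t]$, by dominated convergence and It\^o's formula. This proves \eqref{ct}.

Take $\iota=j$ on a predictable Lebesgue null set carrying the singular part of $\dd K^j$, $\iota=0$ elsewhere, and $\iota'=0$. Letting $\lambda\to\infty$ in \eqref{ct} shows that the singular part vanishes. So $\dd K=V\dd t$ for every bounded trajectory.

For any sequence $(Y^j)_{j\ge0}$ of bounded trajectories with $Y^0=0$, put
\[
\psi^\lambda_t=\sup_{i,j}\big(|V^i_t-V^j_t|-\lambda|Z^i_t-Z^j_t|^2\big)\ge0 .
\]
Choose maximizing indices among the first $m$ in \eqref{ct}, and let $m\to\infty$. We obtain
\begin{equation}\label{psi}
\E_s\int_s^1\psi^\lambda_t\,\dd t\le c/\lambda .
\end{equation}
In particular $\psi^\lambda\downarrow0$ a.e.\ as $\lambda\uparrow\infty$.

\medskip\noindent{\bf Third Step: the generator.}
Let $(Y^j)$ list $0$ and the trajectories with terminal values $z(B_{t\wedge\theta}-B_{s\wedge\theta})$. Here $z$ is rational, $(s,t]$ is dyadic, and $\theta=\tau\wedge\inf\{u:|B_u|\ge m\}$ with $m\ge1$. We have $|V^j|\le\psi^\lambda+\lambda|Z^j|^2$. So Lemma \ref{test} applies with $y=0$, $R=1+2m\Lambda|z|$, $\lambda=1/(16R)$ and $\dd F=\psi^\lambda\dd t$. It shows that $\{Z^j_t\}_j$ is dense in $\R^{k\times d}$, a.e.\ on $[0,\tau]$.

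Since $\psi^\lambda\downarrow0$, the assignment $Z^j_t\mapsto V^j_t$ is a.e.\ a well defined, uniformly continuous function. Let $g(t,\cdot)$ be its continuous extension, and put $g=0$ on the exceptional set. Then $g$ is predictable, $g(t,0)=0$, and
\[
|g(t,z)-g(t,z')|\le\psi^n_t+n|z-z'|^2,\qquad n\ge1 .
\]
Define $\nu_t^2=4\liminf_nn\psi^n_t$. By \eqref{psi} and Fatou's lemma, $\E_s\int_s^1\nu^2\dd t\le4c$ for dyadic $s$. By continuity this holds at all stopping times.

Dividing the segment from $z$ to $z'$ into $l$ equal parts gives
\[
|g(t,z)-g(t,z')|\le l\psi^n_t+n|z-z'|^2/l.
\]
For $r>0$ take $l=\lceil nr\rceil$, and pass to the lower limit in $n$. The bound becomes $r\nu_t^2/4+|z-z'|^2/r$. Minimizing over $r$ gives $|g(t,z)-g(t,z')|\le\nu_t|z-z'|$.

Let $Y$ be any bounded trajectory. Add it to the sequence, and let $\tilde\psi^\lambda$ be the corresponding supremum. Then $|V-g(\cdot,Z^j)|\le\tilde\psi^\lambda+\lambda|Z-Z^j|^2$ for all $j$, and $\tilde\psi^\lambda\downarrow0$. By density, $V=g(\cdot,Z)$. So every bounded trajectory solves \eqref{bsde}. Density also gives the uniqueness of $g$.

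\medskip\noindent{\bf Fourth Step: square integrable terminal values.}
Let $\xi\in L^2_\tau$ and $Y^{[n]}=\Ev_\cdot[\xi\one_{\{|\xi|\le n\}}]$. By \eqref{cl} and Doob's inequality, $Y^{[n]}$ converges uniformly in probability to a continuous version $Y$ of $\Ev_\cdot[\xi]$. It also converges in $L^2$ at every stopping time, and $|Y|^2$ is of class (D).

Let $\tau_m=\tau\wedge\inf\{t:\int_0^t\nu^2\dd s\ge m\}$. On $[0,\tau_m]$, Theorem \ref{gen} applies with $a=\nu^2/2$, and the weight is bounded. By \eqref{contr}, $Y^{[n]}$ converges there to the weighted solution with terminal value $Y_{\tau_m}$. Since $(\tau_m)$ is stationary, $Y$ solves \eqref{bsde}.

Let $Y'$ be another solution with $|Y'|^2$ of class (D). By Lemma \ref{reg} and uniqueness on $[0,\tau_m]$, we have $Y'=\Ev_\cdot[Y'_{\tau_m}]$ on that interval. Since $Y'_{\tau_m}\to\xi$ in $L^2$, it follows that $Y'=Y$. Theorem \ref{lip} is proved.\qed

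\end{document}
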